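# Fermion propagator and the Boltzmann equation to all orders in the gradient expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the closed-time-path propagator of Dirac fermions in a slowly varying nonequilibrium medium to every order in the gradients and in the quasiparticle width. The self-energy part may have any spin, color and flavor structure, and any smooth energy dependence near an isolated energy shell. The propagator is an explicit expression, free from pinch singularities, in one energy-independent distribution matrix. It solves the Schwinger-Dyson equation if and only if this matrix obeys a generalized Boltzmann equation, which is local in time and keeps its gain-loss form at all orders. There are no other pinch-free solutions. We prove that the expansion is asymptotic to the exact propagator in operator norm, and we verify the hypotheses for the self-consistent one-loop theory of fermions in a smooth Gaussian medium.

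## I. Introduction

The quark-gluon plasma produced in heavy-ion collisions is an expanding system, whose evolution is commonly described by Boltzmann equations. Several of its observables, spin polarization among them, are themselves gradient effects. One therefore needs to know what becomes of the Boltzmann equation beyond the lowest order.

Niégawa [1] constructed the propagator of massless quarks in the gradient approximation. He obtained a generalized Boltzmann equation (GBE) by requiring that the pinch singularities [2] of nonequilibrium perturbation theory cancel, and later included spin polarization [3]. The first gradient correction to the collision term has since been derived for massless [4] and massive [5] fermions, and the real part of the self-energy has been added at weak coupling [6]. Second-order chiral kinetic theory is available without collisions [7]. Gradients have been summed to all orders for a homogeneous scalar field in a stationary bath [8].

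In this paper we remove the restriction on the order, keeping collisions, spacetime dependence and the full matrix structure. We also bound the error. To our knowledge, neither the all-order reduction to an on-shell equation nor the error bound has been obtained before.

The systems we consider have a microscopic and a macroscopic scale, whose ratio we call $\varepsilon$. We measure $x=(t,\mathbf x)$ in macroscopic units and $P=(p^0,\mathbf p)$ in microscopic units. The Wigner transformation is
$$
A(x,y)=\int\frac{d^4P}{(2\pi\varepsilon)^4}\,e^{-iP\cdot(x-y)/\varepsilon}A(X;P),\qquad X=\frac{x+y}2 . \tag{1.1}
$$
The operator product becomes the Moyal product,
$$
A\star B=A\exp\!\Big[\frac{i\varepsilon}2\big(\overleftarrow\partial_P\!\cdot\!\overrightarrow\partial_X-\overleftarrow\partial_X\!\cdot\!\overrightarrow\partial_P\big)\Big]B
=AB+\frac{i\varepsilon}2\{A,B\}+\cdots . \tag{1.2}
$$
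The gradient approximation keeps the two terms shown, whereas we keep all of them. From now on the star is omitted: products of full quantities are Moyal products, and products of expansion coefficients are ordinary matrix products.

The paper is arranged as follows. In Sec. II we state the equations and assumptions. In Sec. III we construct a quasiparticle basis and on-shell rates, and in Sec. IV the resummed propagator. In Sec. V we obtain the GBE and its first correction. Section VI gives the error bound, and Sec. VII a summary and a comparison with related works. The longer derivations are in the Appendices.

## II. Closed-time-path formalism

### A. Preliminary

Let $\psi$ have $N$ components, counting spin, color and flavor. We define the $N\times N$ matrices
$$
F^<(x,y)=\frac{\langle\psi^\dagger(y)\psi(x)\rangle}{\varepsilon},\qquad
F^>(x,y)=\frac{\langle\psi(x)\psi^\dagger(y)\rangle}{\varepsilon},\qquad
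G=-i\theta(x^0-y^0)(F^<+F^>).
$$
The closed-time-path propagator [1,9] is
$$
\hat G=\left[\begin{pmatrix}G&0\\G-G^\dagger&-G^\dagger\end{pmatrix}+iF^<\begin{pmatrix}1&1\\1&1\end{pmatrix}\right]\gamma^0 . \tag{2.1}
$$
In terms of the self-energy part $\hat\Sigma$ of Ref. [1], put
$$
D=\gamma^0(\gamma\cdot P-m-\Sigma_R),\qquad S^<=i\gamma^0\Sigma_{12},\qquad S^>=-i\gamma^0\Sigma_{21}.
$$
The operators $F^\lessgtr$ and $S^\lessgtr$ are Hermitian, and $D-D^\dagger=i(S^<+S^>)$. The Schwinger-Dyson (SD) equation reads
$$
DG=1,\qquad DF^\lessgtr=S^\lessgtr G^\dagger . \tag{2.2}
$$
We drop the superscript when a formula holds for both $<$ and $>$.

As in Ref. [1], collision rates are counted as being of the order of the gradients:
$$
D=D_0+\varepsilon D_1,\qquad S=\varepsilon S_1,\qquad D_0^\dagger=D_0 . \tag{2.3}
$$
Masses, background fields and the Hermitian part of the self-energy may all be included in $D_0$, and need not be small. The functions $D_1$ and $S_1$ may depend on $\varepsilon$, provided each of their derivatives is bounded uniformly. "Order" refers to explicit powers of $\varepsilon$.

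### B. Energy shell

Consider an energy shell $p^0=\omega(X,\mathbf p)$, and write $q=p^0-\omega$. Take a ball of initial points $(\mathbf x,\mathbf p)$ at a time $t_0$, and follow the trajectories $\dot{\mathbf x}=\partial_{\mathbf p}\omega$, $\dot{\mathbf p}=-\nabla\omega$ over a bounded time interval. These trajectories, together with an energy window $|q|<\delta$, form a *tube* $W$.

We assume the following in a neighborhood of the closure of $W$.

1. $\omega$, $D_0$, $D_1$ and $S_1^\lessgtr$ are smooth.
2. $D_0$ is invertible for $q\ne0$, and has a kernel of constant dimension $r$ for $q=0$.
3. $D_0'$ is positive definite on this kernel. A prime on a function of $P$ denotes $\partial/\partial p^0$.

The last condition says that the wave-function renormalization is positive. Normal modes and plasminos are treated alike. Level splittings of order $\varepsilon$ belong to $D_1$, so spin and flavor oscillations are included.

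We choose a smooth basis of the kernel, written as an $N\times r$ matrix $u_0(X,\mathbf p)$, with $u_0^\dagger D_0'u_0=1$ on the shell.

A *symbol* is a power series in $\varepsilon$ with smooth matrix coefficients on $W$. A series is *pinch-free* if each coefficient is a finite sum of smooth functions times $(q+i0)^{-j}$ or $(q-i0)^{-j}$, with $j\ge0$. Multiplication by a symbol preserves this property.

## III. Construction of the quasiparticle basis

### A. Retarded propagator

In Appendix A we construct recursively symbols $u$, $v$, $H$ that are independent of $p^0$, and symbols $a$, $b$, $R$, such that
$$
Du=aL,\qquad vD=Lb,\qquad av+DR=1,\qquad ub+RD=1,\qquad L\equiv p^0-H . \tag{3.1}
$$
Here $u$ and $a$ are $N\times r$, while $v$ and $b$ are $r\times N$. The leading terms of $u$, $v$ and $H$ are $u_0$, $u_0^\dagger$ and $\omega$.

Let $g$ be the expansion of $L^{-1}$ with $q\to q+i0$. The retarded propagator is then
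$$
G=ugv+R,\qquad bG=gv,\qquad Ga=ug . \tag{3.2}
$$
Thus the whole singularity of $G$ is governed by an energy-independent $r\times r$ Hamiltonian $H$.

### B. Division by the energy shell

We use two forms of Weierstrass division. First, any symbol with $r$ columns can be written uniquely as $\bar Y+YL$, with $\bar Y$ independent of $p^0$. The same holds with $L^\dagger$ in place of $L$, and for division on the left.

Second, any $r\times r$ symbol can be written uniquely as
$$
\Phi=\Gamma+L\alpha+\alpha L^\dagger+L\beta L^\dagger,\qquad \Gamma,\ \alpha\ \text{independent of }p^0 . \tag{3.3}
$$
Indeed, at order $k$ the unknowns enter as $\bar Y_k+qY_k$ in the first case and as $\Gamma_k+2q\alpha_k+q^2\beta_k$ in the second. All other terms are known from lower orders, so Taylor's formula in $q$ gives a unique solution. By uniqueness, $\Gamma$, $\alpha$ and $\beta$ are Hermitian if $\Phi$ is.

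We apply Eq. (3.3) to
$$
\Phi^\lessgtr=vS^\lessgtr v^\dagger . \tag{3.4}
$$
This defines $\alpha^\lessgtr$, $\beta^\lessgtr$ and the on-shell gain and loss rates $\Gamma^<$ and $\Gamma^>$. All are $O(\varepsilon)$.

### C. Normalization

Divide $bv^\dagger$ by $L^\dagger$, and split the remainder into Hermitian matrices $z$ and $\bar\alpha$:
$$
bv^\dagger=z+i\bar\alpha+\nu L^\dagger . \tag{3.5}
$$
Since $b_0=u_0^\dagger D_0'$ on the shell, $z=1+O(\varepsilon)$.

For any invertible energy-independent $c$, Eq. (3.1) is invariant under
$$
(u,a)\to(uc,ac),\qquad (v,b)\to(c^{-1}v,c^{-1}b),\qquad L\to c^{-1}Lc . \tag{3.6}
$$
Under this change $z\to c^{-1}z(c^\dagger)^{-1}$. Taking $c=z^{1/2}$, defined by the binomial series, we obtain $z=1$. We keep this normalization from now on. Appendix A shows that the only remaining freedom is Eq. (3.6) with unitary $c$.

From $D-D^\dagger=i(S^<+S^>)$ and $vD=Lb$ we now get
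$$
\begin{aligned}
\Phi^<+\Phi^>&=-i\,(Lbv^\dagger-vb^\dagger L^\dagger)\\
&=i(H-H^\dagger)+L\bar\alpha+\bar\alpha L^\dagger-iL(\nu-\nu^\dagger)L^\dagger .
\end{aligned}
$$
The uniqueness of Eq. (3.3) gives $\alpha^<+\alpha^>=\bar\alpha$, $\beta^<+\beta^>=-i(\nu-\nu^\dagger)$, and
$$
H=E-\frac i2(\Gamma^<+\Gamma^>),\qquad E^\dagger=E . \tag{3.7}
$$
At every order, the damping rate is the sum of the gain and loss rates.

## IV. Resummation of the self-energy part

Let $F$ be a Hermitian solution of $DF=SG^\dagger$. Then $FD^\dagger=GS$ and $DFD^\dagger=S$. Inserting $1=ub+RD$ on the left of $F$ and its adjoint on the right, and using Eq. (3.2), we find
$$
F=u\,(bFb^\dagger)\,u^\dagger+ugvSR^\dagger+RSv^\dagger g^\dagger u^\dagger+RSR^\dagger . \tag{4.1}
$$
Only $bFb^\dagger$ is unknown, and it obeys
$$
L\,(bFb^\dagger)=\Phi g^\dagger . \tag{4.2}
$$
The naive solution $g\Phi g^\dagger$ contains the pinch $1/[(q+i0)(q-i0)]$.

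For an arbitrary Hermitian $r\times r$ symbol $n(X,\mathbf p)$, we define instead
$$
K[n]=g(\alpha+in)+(\alpha-in)g^\dagger+\beta , \tag{4.3}
$$
$$
\boxed{\,F[n]=uK[n]u^\dagger+ugvSR^\dagger+RSv^\dagger g^\dagger u^\dagger+RSR^\dagger\,} \tag{4.4}
$$
No term contains both $g$ and $g^\dagger$, so $F[n]$ is pinch-free to all orders. Its leading term is $2\pi\delta(q)\,u_0n_0u_0^\dagger$, which identifies $n$ as the quasiparticle distribution.

Using Eq. (3.3) and $[p^0,n]=i\varepsilon\partial_tn$, we obtain
$$
LK[n]=(\Phi+B[n])\,g^\dagger,\qquad B[n]\equiv\varepsilon\partial_tn+i(Hn-nH^\dagger)-\Gamma . \tag{4.5}
$$
Next we apply $D$ to Eq. (4.4), and use $Du=aL$ and $DR=1-av$. The terms containing $av$ cancel, leaving
$$
DF[n]=\big(S+aB[n]a^\dagger\big)\,G^\dagger . \tag{4.6}
$$

The term $aB[n]a^\dagger$ is the all-order counterpart of the counteraction of Ref. [1]. Compensating it adds $-ugB[n]g^\dagger u^\dagger$ to the propagator. If $B_k$ is the lowest nonvanishing coefficient of $B[n]$, this addition begins with
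$$
-\varepsilon^k\,\frac{u_0B_ku_0^\dagger}{(q+i0)(q-i0)} .
$$
Since $B_k$ is independent of $p^0$, it cannot cancel the denominator. Hence the pinch singularities are absent if and only if $B[n]=0$.

## V. Generalized Boltzmann equation

### A. All orders

By Eq. (3.7), the condition $B^<[n]=0$ is
$$
\boxed{\;\varepsilon\,\partial_tn+i[E,n]=\tfrac12\big[\Gamma^<,1-n\big]_+-\tfrac12\big[\Gamma^>,n\big]_+\;} \tag{5.1}
$$
where $[\ ,\ ]_+$ is the Moyal anticommutator. This is the GBE. It contains no energy variable and no memory integral, and it is of first order in time.

At each order, Eq. (5.1) is a linear ordinary differential equation along the trajectories. It therefore has a unique solution in the tube for given data at $t_0$. Our first result is the following.

**(A)** *To all orders in $\varepsilon$, the map $n\mapsto F^<[n]$ is a one-to-one correspondence between the Hermitian solutions of Eq. (5.1) and the Hermitian pinch-free solutions of $DF^<=S^<G^\dagger$. The other Wightman function is $F^>[1-n]$.*

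Equation (4.6) shows that $F^<[n]$ is a solution exactly when Eq. (5.1) holds. The leading term of $F[n]-F[\tilde n]$ shows that different distributions give different propagators. It remains to show that every pinch-free solution $F$ arises in this way.

Take any Hermitian solution $n$ of Eq. (5.1), and put $T=bFb^\dagger-K[n]$. By Eqs. (4.2) and (4.5), $LT=0=TL^\dagger$. If $\varepsilon^kT_k$ is the lowest nonvanishing term, then $qT_k=0$. Since $T_k$ is pinch-free, $T_k=2\pi\delta(q)\mu(X,\mathbf p)$ with $\mu$ smooth and Hermitian. The order $k+1$ of $LT-TL^\dagger=0$ reads
$$
\{q,\mu\}+i(H_1\mu-\mu H_1^\dagger)=0 .
$$
This is the lowest order of the homogeneous part of Eq. (5.1). Thus $\mu$ extends to a Hermitian homogeneous solution $\mu+O(\varepsilon)$. Adding $\varepsilon^k$ times this solution to $n$ removes $T_k$. By induction $bFb^\dagger=K[n]$ for some solution $n$, and Eq. (4.1) gives $F=F[n]$.

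For the last assertion, Sec. III C gives
$$
K^<[n]+K^>[1-n]=i(gvb^\dagger-bv^\dagger g^\dagger)=b\,i(G-G^\dagger)\,b^\dagger .
$$
The spectral function $i(G-G^\dagger)$ solves Eq. (2.2) with source $S^<+S^>$. By Eq. (4.1) it therefore equals $F^<[n]+F^>[1-n]$. This completes the proof.

Under a unitary change (3.6), $n\to c^\dagger nc$ and $F[n]$ is unchanged. The propagator is thus independent of the spinor basis. In particular, the string singularities $1/(p^0+p^3)$ of Ref. [1] do not occur in it.

### B. First correction

We write $M=(D_1+D_1^\dagger)/2$ and $\dot f=\{q,f\}$, and set
$$
\{A,Y,B\}=\partial_PA\cdot Y\,\partial_XB-\partial_XA\cdot Y\,\partial_PB .
$$
All expressions in this subsection are evaluated on the shell after differentiation. Appendix B gives $E=\omega+\varepsilon E_1+O(\varepsilon^2)$, with
$$
E_1=-u_0^\dagger Mu_0-\frac i2\big(u_0^\dagger D_0'\dot u_0-\dot u_0^\dagger D_0'u_0\big)+\frac i2\{u_0^\dagger,D_0,u_0\} . \tag{5.2}
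$$
The last two terms are the known Berry-phase and magnetic-moment terms [10,11].

The rates are $\Gamma^\lessgtr=\varepsilon\langle S_1^\lessgtr\rangle+O(\varepsilon^3)$, where
$$
\begin{aligned}
\langle Y\rangle={}&u_0^\dagger Yu_0+\varepsilon\Big[v_1Yu_0+u_0^\dagger Yv_1^\dagger+\frac i2\mathcal T(Y)+\frac12\big(H_1u_0^\dagger Y'u_0+u_0^\dagger Y'u_0H_1^\dagger\big)\Big],\\
\mathcal T(Y)={}&\{u_0^\dagger,Y\}u_0+u_0^\dagger\{Y,u_0\}+\{u_0^\dagger,Y,u_0\} .
\end{aligned} \tag{5.3}
$$
Here $H_1=E_1-\frac i2u_0^\dagger(S_1^<+S_1^>)u_0$. With $a_0=D_0u_0/q$, the coefficient $v_1$ is fixed, up to the unitary freedom, by
$$
v_1D_0=-u_0^\dagger D_1-\frac i2\{u_0^\dagger,D_0\}-H_1a_0^\dagger+\frac i2\dot a_0^\dagger,\qquad
\langle D_0'+\varepsilon M'\rangle=1+O(\varepsilon^2). \tag{5.4}
$$

### C. Two examples

For a massless quark with a chirality-preserving self-energy, consider the right-handed block. Let $\Pi_\pm=(1\pm\boldsymbol\sigma\cdot\hat{\mathbf p})/2$ and $p=|\mathbf p|$, and write
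$$
D_0=d_+\Pi_++d_-\Pi_-,\qquad M=\mathbf M\cdot\boldsymbol\sigma,\qquad S_1=s_+\Pi_++s_-\Pi_-+\mathbf s\cdot\boldsymbol\sigma ,
$$
with $\mathbf M$ and $\mathbf s$ orthogonal to $\mathbf p$. Reference [1] has $d_\pm=p^0\mp p\mp\mathrm{Re}\,\sigma_R^\pm$ and drops the transverse parts.

Take a shell $d_+=0$, either normal or plasmino, and put $Z=1/d_+'$. Let $\xi(\mathbf p)$ be the unit spinor of positive helicity, and $\mathcal A=i\xi^\dagger\partial_{\mathbf p}\xi$. In terms of the position $\mathbf x_c=\mathbf x+\varepsilon\mathcal A$, Eq. (5.1) becomes
$$
\Big[\partial_t+\Big(\partial_{\mathbf p}\omega-\varepsilon\frac{\nabla\omega\times\hat{\mathbf p}}{2p^2}\Big)\!\cdot\!\nabla-\nabla\omega\cdot\partial_{\mathbf p}\Big]n=\frac{\Gamma^<(1-n)-\Gamma^>n}{\varepsilon}+O(\varepsilon^2), \tag{5.5}
$$
where
$$
\frac{\Gamma^\lessgtr}{\varepsilon Z}=s_+^\lessgtr+\frac{\varepsilon}{2p}\,\hat{\mathbf p}\cdot\Big[\Big(\nabla+\frac{2p\,\mathbf s^\gtrless-\nabla(d_++d_-)}{d_-}\Big)\times\mathbf s^\lessgtr\Big]-\frac{2\varepsilon}{d_-}\mathbf M\cdot\mathbf s^\lessgtr+O(\varepsilon^2). \tag{5.6}
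$$
The gradients in Eq. (5.6) are taken at fixed $P$.

At order $\varepsilon^0$ this is the GBE of Ref. [1]. For $d_\pm=p^0\mp p$ and $\mathbf M=0$, the correction is $\varepsilon\,\hat{\mathbf p}\cdot[(\nabla+\mathbf s^\gtrless)\times\mathbf s^\lessgtr]/2p$. This is the collision term of Hidaka, Pu and Yang [4] in the frame $(1,\mathbf 0)$. Equation (5.6) also retains the terms nonlinear in the self-energy that are dropped in Ref. [6].

The second example can be summed. Let $D=p^0-\omega+i\gamma/2$, with constant $\omega$ and $\gamma=O(\varepsilon)$, and let $S^<(t;p^0)$ be arbitrary. Then $u=v=1$ and
$$
L\alpha+\alpha L^\dagger=2q\alpha,\qquad L\beta L^\dagger=\big[q^2+\tfrac14(\gamma+\varepsilon\partial_t)^2\big]\beta .
$$
Equation (3.3) gives
$$
\Gamma^<=\cos\!\Big[\tfrac12(\gamma+\varepsilon\partial_t)\,\partial_{p^0}\Big]S^<\Big|_{p^0=\omega}. \tag{5.7}
$$
Width and gradient corrections thus occur together at arbitrarily high order. For a stationary bath, Eq. (5.7) evaluates the self-energy at the complex pole, as in Ref. [8].

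## VI. Accuracy of the perturbation theory

So far the series have been formal. We now compare them with exact propagators.

Symbols are turned into operators by Eq. (1.1), after Borel summation and a cutoff outside $W$. Then $H(t)$ acts on $L^2(\mathbb R^3)$. If $U(t,t')$ is the evolution operator of $i\varepsilon\partial_t-H$, the operator $g$ has the kernel $\theta(t-t')U(t,t')/i\varepsilon$. Equations (4.4) and (5.1) make sense for any bounded operator $n(t)$.

We write $T\approx0$ in $W$ if $\|\chi T\tilde\chi\|=O(\varepsilon^\infty)$ for all smooth cutoffs $\chi(X;P)$, $\tilde\chi(X;P)$ of compact support in $W$. The norm is that of operators on $L^2(\mathbb R^4)$, and $O(\varepsilon^\infty)$ means smaller than every power of $\varepsilon$.

The canonical anticommutation relations imply
$$
\|\varepsilon G(t,t')\|\le1,\qquad\|\varepsilon F(t,t')\|\le1 \tag{6.1}
$$
on $L^2(\mathbb R^3)$. No other information on the state is needed for our second result, proved in Appendix C.

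**(B)** *Let the assumptions of Sec. II hold. Let $G$ be retarded and $F^<$ Hermitian, both obeying Eq. (6.1), with $DG\approx1$ and $DF^<\approx S^<G^\dagger$ in $W$. For each tube $\tilde W$ with closure in $W$ there is a uniformly bounded Hermitian solution $n(t)$ of Eq. (5.1) such that*
$$
G\approx ugv+R,\qquad F^<\approx F^<[n]\qquad\text{in }\tilde W .
$$
*If all symbols are truncated after order $\varepsilon^k$, and $n$ is evolved from the same $n(t_0)$, then*
$$
\big\|\chi\,\varepsilon\big(F^<-F^<[n]\big)\,\tilde\chi\big\|\le C_k\,\varepsilon^k \tag{6.2}
$$
*for cutoffs supported in $\tilde W$.*

The hypothesis includes the usual assumption that initial correlations no longer act in $W$. The distribution $n$ need not be smooth. The time interval is macroscopic, that is, of the order of the relaxation time.

Suppose in addition that the matrices $u_0^\dagger S_1^\lessgtr u_0$ are uniformly positive definite on the shell. Then $\Gamma^\lessgtr/\varepsilon$ have Moyal square roots and can be quantized as positive operators. Since
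$$
n(t)=U(t,t_0)\,n(t_0)\,U(t,t_0)^\dagger+\frac1\varepsilon\int_{t_0}^t ds\;U(t,s)\,\Gamma^<(s)\,U(t,s)^\dagger ,
$$
and likewise for $1-n$ with $\Gamma^>$, the GBE then preserves the Pauli bounds $0\le n\le1$.

The smoothness assumption can be proved in a nonlinear model. Couple a Dirac field of mass $m\ge0$ to a prescribed Gaussian scalar medium, with squared Yukawa coupling $\varepsilon$. Take the self-consistent one-loop self-energy without the tadpole:
$$
\begin{gathered}
S^\lessgtr(x,y)=\varepsilon\,\Delta^\lessgtr(x,y)\,\gamma^0F^\lessgtr(x,y)\gamma^0,\\
\Delta^>(x,y)=\Delta^<(y,x)=\lambda(x)\lambda(y)\int d^4Q\,\tilde\Delta(Q)\,e^{-iQ\cdot(x-y)/\varepsilon},\\
D=i\varepsilon\partial_t-h+i\theta(x^0-y^0)(S^<+S^>) .
\end{gathered} \tag{6.3}
$$
Here $h$ is the free Dirac Hamiltonian and $\tilde\Delta\ge0$ is a Schwartz function. The profile $\lambda$ is real and bounded, has bounded derivatives of all orders, and vanishes outside $0<t<t_f$, with $t_f$ arbitrary.

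Let the initial one-body density matrix satisfy $0\le n_{\rm in}\le1$, and let its iterated commutators with $\nabla$ and $h/\varepsilon$ be bounded uniformly in $\varepsilon$. Any homogeneous state commuting with $h$ qualifies, whatever its polarization. Appendix D proves the following.

**(C)** *The nonlinear equations (2.2) and (6.3) have a unique solution for all times. It satisfies the hypotheses of* (B) *in every tube around $p^0=\pm\sqrt{\mathbf p^2+m^2}$ whose closure, if $m=0$, avoids $\mathbf p=0$.*

## VII. Summary and discussion

We have shown that, near an isolated energy shell, the SD equation is equivalent at every order to the GBE (5.1), with the propagator given by Eq. (4.4). The truncated theory approximates the exact one with the error (6.2).

The idea of fixing the distribution by the cancellation of pinch singularities is Niégawa's [1]. His scheme requires an arbitrary extension of the distribution off the shell, and treats polarization and transverse self-energies as small. Neither is needed here. Result (A) also shows that no ansatz is required beyond the absence of pinch singularities.

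The separation into pole and off-pole parts goes back to Lipavský, Špička and Velický and to the extended quasiparticle approximation [12], which is of first order in the damping. Equation (4.4) is such a separation at all orders. Reference [13] obtains a local Boltzmann equation for a scalar field by the WKB method, up to corrections in the width and the memory time. Reference [14] avoids both pinch singularities and the gradient expansion by working at finite times, without reducing the dynamics to the shell.

Moyal diagonalization without dissipation is well known [10,11], and Eq. (3.2) is a Moyal version of M. V. Keldysh's pole expansion for matrix functions. For open systems, time-local generators have been constructed from memory kernels [15,16]; our $H$ is a generator of this kind. The additional ingredients here are the two-sided division (3.3) and the normalization $z=1$, which together preserve the gain-loss form.

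The results have definite limits.

- We have not proved smoothness of the self-energy in QCD. It can fail at thresholds and through infrared singularities. Level crossings are also excluded.
- We remove the pinch singularities of the propagator. Those of ladder type in higher correlation functions are a separate problem.
- The series is asymptotic, and we do not claim that it converges.
- In (B) and (C), the coefficients of the GBE are computed from the actual self-energy. Substituting Eq. (4.4) into a loop expansion of that self-energy gives a formally closed hierarchy for $n$. We have not bounded the error of this further step.

## Appendix A: Solution of Eq. (3.1)

Complete $u_0$ to a basis independent of $p^0$, and write $D_0$ in block form. The kernel block is $q+O(q^2)$, the off-diagonal blocks are $O(q)$, and the last block is invertible near $q=0$. The Schur complement formula gives
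$$
D_0^{-1}=\frac{u_0u_0^\dagger}{q}+R_0
$$
with $R_0$ smooth. Therefore $a_0=D_0u_0/q$ is smooth and
$$
a_0u_0^\dagger+D_0R_0=1 . \tag{A.1}
$$

At order $k\ge1$, the equation $Du=aL$ reads $D_0u_k+a_0H_k-qa_k=Y$, with $Y$ known from lower orders. By Eq. (A.1) it is solved by
$$
H_k=u_0^\dagger Y\big|_{q=0},\qquad u_k=R_0Y\big|_{q=0},\qquad a_k=\frac{D_0u_k+a_0H_k-Y}{q}.
$$
The last numerator vanishes on the shell, so $a_k$ is smooth.

Next, $av+DR=1$ reads $a_0v_k+D_0R_k=Y$, with a new known $Y$. It is solved by
$$
v_k=u_0^\dagger Y\big|_{q=0},\qquad R_k=R_0Y+u_0\,\frac{u_0^\dagger Y-v_k}{q}.
$$

Both $D$ and $L$ are invertible among series whose coefficients are smooth functions divided by powers of $q$. The two equations just solved give $D^{-1}=uL^{-1}v+R$. Put $b=L^{-1}vD$, so that $ub+RD=1$. Then $b=(u_0^\dagger u)^{-1}u_0^\dagger(1-RD)$ is smooth. This proves Eq. (3.1), and the boundary value $q\to q+i0$ gives Eq. (3.2).

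For uniqueness, mark a second solution by tildes and divide $b\tilde u=c+Y\tilde L$. Then
$$
\tilde u=(ub+RD)\tilde u=uc+(uY+R\tilde a)\tilde L,\qquad Lc=(v\tilde a-LY)\tilde L .
$$
Both $\tilde u-uc$ and $Lc-c\tilde L$ are independent of $p^0$ and divisible by $\tilde L$, so they vanish. The leading term of $c$ relates two normalized bases, so $c$ is invertible. Comparing the two expressions for $D^{-1}$ shows that $L^{-1}(v-c\tilde v)$ is smooth, whence $v=c\tilde v$. The solutions are therefore related by Eq. (3.6), and $z=\tilde z=1$ forces $cc^\dagger=1$.

## Appendix B: First-order terms

The first order of $Du=aL$, multiplied by $u_0^\dagger$ on the shell, is
$$
H_1=-u_0^\dagger D_1u_0-\frac i2u_0^\dagger\{D_0,u_0\}-\frac i2u_0^\dagger\dot a_0 .
$$
Differentiating $u_0^\dagger D_0=qa_0^\dagger$ gives $u_0^\dagger\{D_0,u_0\}=a_0^\dagger\dot u_0-\{u_0^\dagger,D_0,u_0\}$. Also $u_0^\dagger\dot a_0=-\dot u_0^\dagger a_0$, because $u_0^\dagger a_0=1$ on the shell. These relations give Eq. (5.2).

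For $\Phi=vYv^\dagger$, the lowest order of Eq. (3.3) gives $\alpha_0=\frac12u_0^\dagger Y'u_0$. The next order, on the shell, gives $\Gamma_1=\Phi_1+H_1\alpha_0+\alpha_0H_1^\dagger$. This is Eq. (5.3).

The first order of $vD=Lb$ is
$$
qb_1=v_1D_0+u_0^\dagger D_1+\frac i2\{u_0^\dagger,D_0\}+H_1b_0-\frac i2\dot b_0,\qquad b_0=a_0^\dagger . \tag{B.1}
$$
On the shell this is the first of Eqs. (5.4), and its $p^0$ derivative gives $b_1$. From Eq. (3.5) we have, on the shell, $\nu_0=\frac12u_0^\dagger D_0''u_0$ and
$$
(z+i\bar\alpha)_1=b_1u_0+b_0v_1^\dagger+\frac i2\{b_0,u_0\}+\nu_0H_1^\dagger+\frac i2\dot\nu_0 .
$$
Insert $b_1$ and $b_0=u_0^\dagger(D_0'-\frac12qD_0'')+O(q^2)$. The dotted terms cancel, and $z+i\bar\alpha=\langle D'\rangle+O(\varepsilon^2)$. The Hermitian part is the second of Eqs. (5.4).

In the quark example, $u_0=\sqrt Z\,\xi$. Let $\eta$ be the spinor of negative helicity, and $\mathbf k=(\partial_{\mathbf p}\xi^\dagger)\eta$. For $Y=y_+\Pi_++y_-\Pi_-+\mathbf y\cdot\boldsymbol\sigma$, evaluation with $\hat{\mathbf p}$ along the third axis gives
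$$
\mathbf I\equiv\mathrm{Im}\,(\mathbf k^*\,\xi^\dagger Y\eta)=\frac{\hat{\mathbf p}\times\mathbf y}{2p},\qquad
\mathrm{Re}\,(\xi^\dagger D_1\eta\;\eta^\dagger Y\xi)=\mathbf M\cdot\mathbf y-\tfrac12\hat{\mathbf p}\cdot[(\mathbf s^<+\mathbf s^>)\times\mathbf y].
$$
Equations (5.2)–(5.4), with $\nabla d_+=-\nabla\omega/Z$ on the shell, yield
$$
\begin{aligned}
E_1&=\mathcal A\cdot\nabla\omega,\\
\tfrac i2\mathcal T(Y)&=\mathcal A\cdot\big(Z\nabla y_++\tfrac12y_+\nabla Z\big)-Z\,\nabla\!\cdot\mathbf I-\tfrac12\mathbf I\cdot\nabla Z,\\
\sqrt Z\,v_1\eta&=-\frac Z{d_-}\,\xi^\dagger D_1\eta+\frac i4\,\mathbf k\cdot\nabla Z+\frac{iZ}{2d_-}\,\mathbf k\cdot\nabla(d_++d_-),\\
2\sqrt Z\,\mathrm{Re}\,(v_1\xi)&=\tfrac12\mathcal A\cdot\nabla Z .
\end{aligned}
$$
In Eq. (5.3) the terms $\mathbf I\cdot\nabla Z$ cancel. The terms containing $\mathcal A$ combine into $\mathcal A\cdot\nabla(Zy_+|_{q=0})$, which is the shift to $\mathbf x_c$. The rest is Eq. (5.6).

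For $r=1$, the Moyal commutator and anticommutator reduce to $i\varepsilon\{\ ,\ \}$ and twice the product, up to relative order $\varepsilon^2$. With $\partial_{\mathbf p}\times\mathcal A=-\hat{\mathbf p}/2p^2$, this gives Eq. (5.5).

## Appendix C: Proof of (B)

We use three standard facts about symbols whose derivatives are all bounded [17, Chap. 4]. Their operators are bounded uniformly in $\varepsilon$, also on polynomially weighted $L^2$ spaces. Equation (1.2) holds with remainders of the indicated order. Products of operators with separated supports are $O(\varepsilon^\infty)$.

We quantize $E$ and $\Gamma^\lessgtr$ as Hermitian operators with energy-independent cutoffs, and define $H$ by Eq. (3.7). Since $H-H^\dagger=O(\varepsilon)$ and $H$ has compact support in time, $U$ and $U^{-1}$ are uniformly bounded. By Eq. (6.1), $\varepsilon G$, $\varepsilon F$ and $\varepsilon g$ are uniformly bounded between weighted spaces. Hence the relation $\approx$ survives multiplication by quantized symbols, and the symbol identities of Sec. III may be applied to these operators.

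**Propagation.** Let $J$ be a time interval that contains the closure of the interval of $\tilde W$, and whose own closure lies in the interval of $W$. We first construct a cutoff adapted to the flow.

Solve $[L,\pi]=0$ order by order for an energy-independent symbol $\pi$. As initial value, take a scalar cutoff supported in the initial ball of $W$ and equal to 1 near that of $\tilde W$. The equations are transport equations, so $\pi$ stays supported in the tube, and $\pi=1$ on $\tilde W$ to all orders.

Let $\kappa(q)$ be supported in $|q|<\delta$ and equal to 1 near the energy window of $\tilde W$. Let $\tau(t)$ be supported in the interval of $W$ and equal to 1 near $\bar J$. Put $C=\tau\pi\kappa$.

For times near $\bar J$ we have $LC=\pi\kappa L+\pi[L,\kappa]$. The last symbol is supported off the shell, where $L$ is invertible. So for these times $LC=eL+O(\varepsilon^\infty)$, with a symbol $e$ of compact support in $W$.

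Suppose now that $LT\approx0$, where $\varepsilon T$ is bounded as above. Then $1_JLCT\chi=O(\varepsilon^\infty)$ for every cutoff $\chi$ in $W$. In other words, the time derivative of $U(t_0,t)\,CT\chi$ is $O(\varepsilon^\infty)$ in $L^2(J)$. Choose any smooth real $w$ supported in $J$ with $\int w\,dt=1$, and define
$$
(\mathcal Pf)(t)=\int ds\;w(s)\,U(t,s)f(s).
$$
The Poincaré inequality on $J$ gives
$$
1_J(1-\mathcal P)\,CT\chi=O(\varepsilon^\infty). \tag{C.1}
$$

**Retarded function.** Take $T=bG-gv$, so that $LT\approx vDG-v\approx0$. Choose $w$ supported strictly before the time interval of $\tilde W$. Since $G$ and $g$ are retarded, $wCT\chi=O(\varepsilon^\infty)$ for $\chi$ supported in $\tilde W$.

Equation (C.1) then gives $bG\approx gv$ in $\tilde W$, and hence in $W$, because $\tilde W$ is arbitrary. It follows that $G\approx(ub+RD)G\approx ugv+R$. Equations (4.1) and (4.2) therefore hold with $\approx$.

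**Wightman function.** Let $n_p$ be the operator solution of Eq. (5.1) with $n_p(t_0)=0$. It is uniformly bounded because $\Gamma^<=O(\varepsilon)$. The Hermitian operator $T=bF^<b^\dagger-K^<[n_p]$ obeys $LT\approx0$ by Eq. (4.5).

Applying Eq. (C.1) on both sides gives $T\approx1_J\mathcal PCTC^\dagger\mathcal P^\dagger1_J$ in $\tilde W$. On $J\times J$ the last operator has the kernel $\varepsilon^{-1}U(t,t_0)\,\mu\,U(t',t_0)^\dagger$, where
$$
\mu=\varepsilon\int ds\,ds'\;w(s)w(s')\,U(t_0,s)\,(CTC^\dagger)(s,s')\,U(t_0,s')^\dagger
$$
is Hermitian and uniformly bounded.

Put $\mu(t)=U(t,t_0)\mu U(t,t_0)^\dagger$, which solves the homogeneous GBE. The kernel above is exactly that of $i[g\mu(t)-\mu(t)g^\dagger]$. So $n=n_p+\mu(t)$ solves Eq. (5.1), and $bF^<b^\dagger\approx K^<[n]$. Equation (4.1) now gives $F^<\approx F^<[n]$.

**Truncation.** Truncating after order $\varepsilon^k$ changes each quantized symbol by $O(\varepsilon^{k+1})$. By Duhamel's formula, $U$ and $n$ change by $O(\varepsilon^k)$. The operator $\varepsilon F[n]$ is a finite sum of products of these bounded quantities, and Eq. (6.2) follows.

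## Appendix D: Proof of (C)

Put $f^\lessgtr=\varepsilon F^\lessgtr$, and let the subscript "tot" denote the sum of the two components. Equation (2.2) becomes
$$
(i\varepsilon\partial_t-h)f^\lessgtr(t,t')=-i\int_0^tds\,S_{\rm tot}(t,s)f^\lessgtr(s,t')+i\int_0^{t'}ds\,S^\lessgtr(t,s)f_{\rm tot}(s,t'). \tag{D.1}
$$
By Eq. (6.3), $S(t,t')$ is a superposition of the operators $\lambda\gamma^0e^{i\mathbf Q\cdot\mathbf x/\varepsilon}f(t,t')e^{-i\mathbf Q\cdot\mathbf x/\varepsilon}\gamma^0\lambda$. Since $\tilde\Delta$ is a Schwartz function,
$$
\|S(t,t')\|\le C\,(1+|t-t'|/\varepsilon)^{-2}\,\|f(t,t')\| . \tag{D.2}
$$
The right-hand side of Eq. (D.1), divided by $\varepsilon$, is thus a bilinear expression in $f$ that is bounded uniformly in $\varepsilon$.

**Existence.** We iterate from the free solution, computing $S$ from the previous iterate. For given $S$, the linear problem has the solution
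$$
f^\lessgtr(t,t')=\varepsilon\,(GS^\lessgtr G^\dagger)(t,t')+\varepsilon^2G(t,0)\,n_{\rm in}^\lessgtr\,G(t',0)^\dagger,
$$
with $n^<_{\rm in}=n_{\rm in}$ and $n^>_{\rm in}=1-n_{\rm in}$. Moreover $f_{\rm tot}=i\varepsilon(G-G^\dagger)$, since both sides obey the same equation and initial condition.

If $S^\lessgtr\ge0$, then $f^\lessgtr$ are positive kernels with $f_{\rm tot}(t,t)=1$. Hence $\|f^\lessgtr(t,t')\|\le1$. The next $S^\lessgtr$ are again positive, because $\tilde\Delta\ge0$.

Let $\delta_j(s)$ be the supremum, over $t,t'\le s$, of the norm of the difference of successive iterates. Remove $h$ by passing to the interaction picture. Integrate Eq. (D.1) and its adjoint first along $t=t'$, and then in the later argument. This gives
$$
\delta_j(s)\le C\int_0^s\big(\delta_j+\delta_{j-1}\big)\,ds' .
$$
By Gronwall's inequality, $\delta_j(s)\le C_1^j/j!$ on bounded intervals. The iteration converges to a solution obeying Eq. (6.1), and the same inequality gives uniqueness.

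**Regularity.** The translated function $f(x+\ell,y+\ell)$ solves the same equations with translated $\lambda$ and translated free data at an initial time $t<0$. By assumption, all $\ell$ derivatives of these data are uniformly bounded.

The inequality above, applied to difference quotients, shows that $f$ is smooth in $\ell$. Each derivative obeys a linear inequality of the same type, with a source bounded by lower derivatives. So all $(\partial_x+\partial_y)^jf$ are bounded on bounded time intervals, uniformly in $\varepsilon$.

Multiplying $S$ by $(x-y)/\varepsilon$ only replaces $\tilde\Delta$ by a derivative. Thus the bound $C(1+|t-t'|/\varepsilon)^{-2}$ holds for all $[(x-y)/\varepsilon]^i(\partial_x+\partial_y)^jS$. It also holds with $\theta(t-t')S$ in place of $S$. By Schur's test, every $l$-fold commutator of $S/\varepsilon$ or $\theta S/\varepsilon$ with $x^\mu$ and $i\varepsilon\partial_\mu$ has norm $O(\varepsilon^l)$ on $L^2(\mathbb R^4)$.

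Beals's theorem [17, Theorem 8.3] states that an operator with this property has a Wigner transform with all derivatives bounded uniformly in $\varepsilon$. This is the first assumption of Sec. II B for $D_1$ and $S_1$. The other two hold for $D_0=p^0-h$, with $r=2$, wherever $\mathbf p^2+m^2>0$. This proves (C).
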